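\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Tw}{\mathbb{T}^\omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Strong-type estimates on the infinite-dimensional torus]{Strong-type estimates and testing conditions \\ for maximal functions on the infinite-dimensional torus}
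\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosz, Rey, and Roncal found sharp weak-type bounds for maximal operators associated with disjoint $(\varepsilon,d)$-configurations. We prove that these bounds hold in the strong sense, and then we remove the disjointness assumption. For any family of dyadic rectangles translated in a bounded number of coordinates, and any $p\in(1,\infty)$, weak and strong $L^p$ boundedness are characterized by testing on indicators of rectangles. For one coordinate the estimates are quantitatively sharp. With no bound on the number of coordinates, even testing on all measurable sets is insufficient. We also determine the weak-type Orlicz behavior of disjoint configurations.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

On the infinite-dimensional torus $\Tw$, the roles of dyadic and of arbitrary cubes are played by the Rubio de Francia bases $\cR_0$ and $\cR$. Their maximal operators behave very differently. The first is of weak-type $(1,1)$ \cite{FR20}, whereas the second is not of restricted weak-type $(p,p)$ for any finite $p$ \cite{Ko21,KMPRR22}. This leads to the problem, raised in \cite[Section~3]{KMPRR22}, of deciding which intermediate bases have a bounded maximal operator.

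Precise results are known for \emph{disjoint} unions of $(\varepsilon,d)$-configurations. For these, restricted weak-type was characterized in \cite{KMPRR22}. Kosz, Rey, and Roncal \cite{KRR22} then proved sharp weak-type estimates, and asked about strong-type and Orlicz estimates. Later, Fraccaroli, Kosz, and Roncal \cite{FKR25} used weak-type inequalities for specially nested families to construct bases with a prescribed range of differentiation. For general bases, weak-type inequalities are linked to covering properties, see \cite{CF75} and, in the Orlicz setting, \cite{HNR26}. Such properties involve all subfamilies of the basis and are usually hard to verify.

In this article we answer the strong-type question of \cite{KRR22}, and we characterize weak and strong boundedness with no assumption on the relative position of the configurations. We also find how far this characterization extends inside $\cR$.

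\subsection{Bases, configurations, and main results}
We write $|E|$ for the Haar measure of $E$ and $\av fE$ for the average of $f$ over $E$. Null sets are ignored. For a family of sets $\cS$ we put
\[
\M_\cS f\coloneqq\sup_{R\in\cS}\av{|f|}R\one_R,\qquad \sh(\cS)\coloneqq\bigcup_{R\in\cS}R.
\]
Implicit constants are absolute unless a subscript indicates otherwise. For $p\in(1,\infty)$ we always set $q\coloneqq\frac p{p-1}$ and
\[
F_q(a)\coloneqq\frac{q}{\log(1+q/a)},\qquad a>0.
\]
This function is increasing, $a\le F_q(a)\le a+q$, and $F_q(sa)\le sF_q(a)$ for $s\ge1$.

Let $V_0=\Tw$. For $n\ge0$, one passes from $V_{n^2}=(0,2^{-n})^n\times\mathbb T\times\cdots$ to $V_{(n+1)^2}$ by halving the side number $n+1$ exactly $n$ times, and then halving the sides $1,\dots,n+1$ in turn. This defines $V_m$ for all $m\geq 0$. Let $\kappa(m)$ be the index of the side halved at step $m$, and let $\ell_k(m)\coloneqq|\pi_k(V_m)|$, where $\pi_k$ is the $k$-th coordinate projection. Let $\cD_m$ be the dyadic tiling of $\Tw$ by translates of $V_m$. Then $\cR_0\coloneqq\bigcup_m\cD_m$ is the family of \emph{dyadic rectangles}, and $\cR$ consists of all their translates. We set
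\[
\cR_r\coloneqq\{t+Q: Q\in\cR_0,\ t \text{ has at most $r$ nonzero coordinates}\},
\]
so that $\cR_0\subset\cR_1\subset\cdots$ and $\bigcup_r\cR_r=\cR$. The translated coordinates may vary from one rectangle to another.

\begin{definition}[\cite{KMPRR22}]
Let $\varepsilon\in(0,\frac12]$, $d\in\mathbb N$, and $Q\in\cD_m$, where $\ell_1(m),\dots,\ell_d(m)<1$. The $(\varepsilon,d)$-configuration around $Q$ is $\{Q_1,\dots,Q_d\}$, where $Q_k$ is $Q$ translated by $(1-\varepsilon)\ell_k(m)$ in the $k$-th coordinate.
\end{definition}

Every union of configurations is contained in $\cR_1$. Families $\cS_j$ are called \emph{disjoint} if the sets $\sh(\cS_j)$ are. For a union $\cS$ of disjoint $(\varepsilon_j,d_j)$-configurations, let $A_p(\cS)\coloneqq\sup_j\varepsilon_jd_j^{1/p}$. After merging its three cases, the main theorem of \cite{KRR22} reads as follows.

\begin{theorem}[\cite{KRR22}]\label{T:KRR}
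If $\cS$ is a union of disjoint configurations and $p\in(1,\infty)$, then
$\|\M_\cS\|_{L^p\to L^{p,\infty}}\lesssim1+F_q(A_p(\cS))$. This is the best possible bound in terms of $p$ and $A_p(\cS)$.
\end{theorem}

Our first result upgrades this to a strong-type bound, and gives the order of the norm for each individual triple $(\varepsilon,d,p)$. It answers \cite[Question~1]{KRR22} affirmatively.

\begin{theorem}\label{T:strong}
Let $\cS_0$ be an $(\varepsilon,d)$-configuration and $p\in(1,\infty)$. Then
\[
\|\M_{\cS_0}\|_{L^p\to L^p}\sim\|\M_{\cS_0}\|_{L^p\to L^{p,\infty}}\sim1+d^{-1/q}\min\{d,F_q(\varepsilon d)\}.
\]
Consequently, every union $\cS$ of disjoint configurations satisfies
\[
A_p(\cS)\lesssim\|\M_\cS\|_{L^p\to L^p}\lesssim1+F_q(A_p(\cS)).
\]
\end{theorem}

Once configurations may overlap, they cannot be treated one at a time, and infinitely many scales interact. To replace $A_p$, define for $\cS\subset\cR_1$ and $P\in\cR_0$
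\[
\Theta_P\coloneqq\sup_{R\in\cS,\ |R|\le|P|}\frac{|R\cap P|}{|R|}\one_R\le\M_\cS\one_P,
\]
and, for $p\in[1,\infty)$,
\[
T_p(\cS)\coloneqq\sup_{P\in\cR_0}\frac{\|\Theta_P\|_{L^p}}{|P|^{1/p}},\qquad
W_p(\cS)\coloneqq\sup_{P\in\cR_0}\frac{\|\Theta_P\|_{L^{p,\infty}}}{|P|^{1/p}}.
\]
These are testing constants in the spirit of Sawyer \cite{Sa82}. For a single configuration both are comparable to $1+\varepsilon d^{1/p}$ (take $P=Q$, and see Lemma~\ref{L:tower}). Our main theorem is the following.

\begin{theorem}\label{T:main}
Let $\cS$ be any nonempty subfamily of $\cR_1$, for instance an arbitrary union of configurations. Then, for $p\in(1,\infty)$ and $\lambda>0$,
\begin{enumerate}
\item $T_p(\cS)\le\|\M_\cS\|_{L^p\to L^p}\lesssim q\,F_q(T_p(\cS))$,
\item $W_p(\cS)\le\|\M_\cS\|_{L^p\to L^{p,\infty}}\lesssim q\,W_p(\cS)$,
\item $|\{\M_\cS f>\lambda\}|\lesssim W_1(\cS)\int\frac{|f|}\lambda\log\big(e+\frac{|f|}\lambda\big)$.
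\end{enumerate}
The upper bounds in (1) and (2) are sharp. Precisely, for all $p\in(1,\infty)$ and $a\ge1$ there are finite unions of configurations $\cS,\cS'$ such that $T_p(\cS)\lesssim a$, $W_p(\cS')\lesssim a$, and
\[
\|\M_\cS\|_{L^p\to L^p}\gtrsim qF_q(a),\qquad\|\M_{\cS'}\|_{L^p\to L^{p,\infty}}\gtrsim qa.
\]
\end{theorem}

Thus arbitrary overlaps cost exactly one factor of $q$ in the strong-type bound. The theorem also gives a meaning to the quantity $A_1=\varepsilon d$, whose role was left open in \cite{KRR22}.

\begin{corollary}\label{C:all}
Fix $\varepsilon$ and $d$, and let $\cS$ be the union of all $(\varepsilon,d)$-configurations, at all scales and positions. Then $\|\M_\cS\|_{L^p\to L^p}\sim_p(1+\varepsilon d)^{1/p}$ for $p\in(1,\infty)$, and the best constant in the weak-type $L\log L$ inequality is comparable to $1+\varepsilon d$.
\end{corollary}

For translations in several coordinates we use more test sets. Given dyadic intervals $I,L\subset(0,1)$, write $I\prec L$ if $I\subsetneq L$ and they have a common endpoint.

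\begin{definition}
Let $Q\in\cR_0$, let $J\subset\mathbb N$ be finite, and let $I=\prod_{k\in J}I_k$ with $I_k\prec\pi_k(Q)$. The corner $P=(Q,J,I)$ is the rectangle $\{x\in Q:x_k\in I_k\text{ for all }k\in J\}$, labeled by these data. We write $J(P)\coloneqq J$, and $\cC_r$ denotes the family of corners with $\#J\le r$. In particular, $\cC_0=\cR_0$.
\end{definition}

\begin{theorem}\label{T:r}
For each $p\in(1,\infty)$ there is a constant $C_p$ with the following property. If $r\in\mathbb N$, $\cS\subset\cR_r$, and $X$ is $L^p$ or $L^{p,\infty}$, then
\[
\|\M_\cS\|_{L^p\to X}\le C_p^r\sup_{P\in\cC_{r-1}}\frac{\|\M_\cS\one_P\|_X}{|P|^{1/p}}.
\]
In particular, $\M_\cS$ is of weak-type $(p,p)$ if and only if it is of restricted weak-type $(p,p)$.
\end{theorem}

One might hope that weak-type still implies strong-type, or that the bound on $r$ is unnecessary. Both statements are false.

\begin{theorem}\label{T:counter}
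Let $p\in(1,\infty)$.
\begin{enumerate}
\item There is a basis $\cR_0\subset\cS\subset\cR_1$ such that $\M_\cS$ is of weak-type $(p,p)$ but not of strong-type $(p,p)$.
\item There is a basis $\cR_0\subset\cS\subset\cR$ such that $\|\M_\cS\one_E\|_{L^p}\lesssim_p|E|^{1/p}$ for all measurable $E$, but $\M_\cS$ is not of weak-type $(p,p)$.
\end{enumerate}
\end{theorem}

Finally, we return to disjoint configurations and look near $L^1$. Let $\varphi\colon[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $\varphi(0)=0$. Let $C_\varphi(\cS)$ be the best constant in
\[
|\{\M_\cS f>\lambda\}|\le C_\varphi(\cS)\int\varphi(|f|/\lambda).
\]
Throughout, $B_n$ denotes a binomial random variable with parameters $n$ and $\varepsilon$.

\begin{theorem}\label{T:orlicz}
Let $\cS_0$ be an $(\varepsilon,d)$-configuration. Put $\rho_1\coloneqq1$ and $\rho_k\coloneqq\varepsilon\PP(B_{d-1}\ge k-1)$ for $2\le k\le d$. Then
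\[
\tfrac12A_\varphi\le C_\varphi(\cS_0)\le2A_{\varphi(\cdot/4)},\qquad\text{where}\quad A_\varphi\coloneqq\max_{1\le k\le d}\frac k{\rho_k\varphi(1/\rho_k)}.
\]
\end{theorem}

The first part of the next corollary answers \cite[Question~3]{KRR22}. The second shows that no inequality of this form is characterized by $A_1(\cS)<\infty$, which is the Orlicz case of \cite[Question~2]{KRR22}.

\begin{corollary}\label{C:orlicz}
Let $\varphi$ be as above.
\begin{enumerate}
\item The constants $C_\varphi(\cS_0)$ are bounded over some unbounded set of pairs $(\varepsilon,d)$ if and only if $\varphi(x)/x\to\infty$ as $x\to\infty$.
\item The implication $A_1(\cS)<\infty\implies C_\varphi(\cS)<\infty$ holds for all unions of disjoint configurations if and only if
\[
\liminf_{x\to\infty}\frac{\varphi(x)\log\log x}{x\log x}>0.
\]
Whenever it holds, the converse implication fails.
\end{enumerate}
\end{corollary}

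We start in Section~\ref{S2} with the simplest proofs, those for disjoint configurations. Sections~\ref{S3} and~\ref{S4} contain the estimates of Theorems~\ref{T:main} and~\ref{T:r}. The examples are constructed in Section~\ref{S5}, and Section~\ref{S6} discusses what remains open.

\section{Disjoint configurations}\label{S2}

Two reductions are used throughout the paper. First, the members of $\cR$ are open, so by the Lindel\"of property and monotone convergence it is enough to prove upper bounds for finite $\cS$ and bounded $f\ge0$. Second, if $\cS$ is a union of disjoint families $\cS_j$, then $\M_\cS f=\sum_j\M_{\cS_j}(f\one_{\sh(\cS_j)})$ with disjointly supported terms. Hence each of the operator norms above, their versions restricted to indicators, and $C_\varphi$ are the suprema of the corresponding constants for the $\cS_j$.

As in \cite{CF75,KRR22}, we use the height function $h\coloneqq\sum_{R\in\cS}\one_R$. Consider a finite family $\cS$ of sets of equal measure $v$. We call it \emph{regular} if the law of $h(x)$, for $x$ uniformly distributed in $R$, is the same for all $R\in\cS$, and a random variable $H$ with this law satisfies $\PP(H=1)\ge\frac12$. In this case $|\sh(\cS)|\ge\frac12v\,\#\cS$.

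An $(\varepsilon,d)$-configuration is regular, because the sets $Q_k\setminus Q$ are disjoint and the sets $Q_k\cap Q$ are independent in $Q$. Here $H=1+\zeta B_{d-1}$, where $\zeta$ is an independent Bernoulli variable with mean $\varepsilon$.

\begin{lemma}\label{L:regular}
If $\cS$ is regular and $N\coloneqq(\EE H^{q-1})^{1/q}$, then
\[
2^{-1/p}N\le\|\M_\cS\|_{L^p\to L^{p,\infty}}\le\|\M_\cS\|_{L^p\to L^p}\le N.
\]
\end{lemma}

\begin{proof}
The upper bound is a Schur test. H\"older's inequality gives $\av fR\le N\av{f^p/h}R^{1/p}$, so
\[
\|\M_\cS f\|_{L^p}^p\le\sum_{R\in\cS}|R|\av fR^p\le N^p\sum_{R\in\cS}\int_R\frac{f^p}h\le N^p\|f\|_{L^p}^p.
\]
For the lower bound we take $f=h^{q-1}$, following \cite{KRR22}. Then $\M_\cS f=N^q$ on $\sh(\cS)$, while $\|f\|_{L^p}^p=\int h^q=N^qv\,\#\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strong}]
Writing one factor $B_n$ as a sum of $n$ indicators, we find
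\begin{equation}\label{E:bias}
\EE B_n^q=\varepsilon n\,\EE(1+B_{n-1})^{q-1}.
\end{equation}
Hence $N^q=1-\varepsilon+d^{-1}\EE B_d^q$, and $N\sim1+d^{-1/q}\|B_d\|_q$. The order of binomial moments is known \cite{La97,Ah22}, and we include the short computation. Put $\mu\coloneqq\varepsilon d$, $\theta\coloneqq\log(1+q/\mu)$, and $b\coloneqq\min\{d,q/\theta\}$. We have $B_d\le d$, $x^q\le(\frac q{e\theta})^qe^{\theta x}$, and $\EE e^{\theta B_d}\le\exp(\mu(e^\theta-1))=e^q$. Therefore $\|B_d\|_q\le b$.

If $b\le2$, no lower bound is needed. If $b\le2\mu$, we use $\|B_d\|_q\ge\mu$. Otherwise $q/\theta>2\mu$, which forces $q>2\mu$ and $\theta>1$. Then $k\coloneqq\lfloor b\rfloor$ satisfies $k\le q$ and $k\log(k/\mu)\le k\theta\le q$. Thus
\[
\PP(B_d=k)\ge(\mu/k)^k(1-\varepsilon)^d\ge e^{-q}e^{-2\mu}\ge e^{-2q},
\]
so $\|B_d\|_q\ge e^{-2}k\gtrsim b$. This proves $N\sim1+d^{-1/q}b$. The assertion about unions follows from $\varepsilon d^{1/p}\le d^{-1/q}b\le F_q(\varepsilon d^{1/p})$.
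\end{proof}

In the rest of this section $\beta(x)\coloneqq\varphi(x)/x$ and $\beta(0)\coloneqq0$. This function is nondecreasing.

\begin{proof}[Proof of Theorem~\ref{T:orlicz}]
Note that $\rho_k=\PP(H\ge k)$. For $f=\rho_k^{-1}\one_{\{h\ge k\}}$ we have $\M_{\cS_0}f=1$ on a set of measure at least $d|Q|/2$, whereas $|\{h\ge k\}|\le d\rho_k|Q|/k$. Letting $\lambda\uparrow1$ gives the lower bound.

For the upper bound, let $\sigma_j\coloneqq\PP(B_{d-1}\ge j)$. Restarting the trials after the $j$-th success shows that $\sigma_{2j}\le\sigma_j^2$. Hence
\begin{equation}\label{E:three}
\EE\frac1{\rho_{\lceil H/2\rceil}}\le1+\sum_{k=2}^{\lceil d/2\rceil}\frac{\sigma_{2k-2}-\sigma_{2k}}{\sigma_{k-1}}\le1+2\sum_{k\ge2}\big(\sqrt{\sigma_{2k-2}}-\sqrt{\sigma_{2k}}\big)\le3.
\end{equation}
Let $G\coloneqq\{h\le2A_\varphi\beta(f)\}$. Outside $G$, with $k=\lceil h/2\rceil$, we have $\beta(f)<k/A_\varphi\le\beta(1/\rho_k)$, and so $f<1/\rho_k$. By \eqref{E:three}, every $R\in\cS_0$ with $\av fR>4$ therefore satisfies $|R|\le\int_{R\cap G}f$. Summing over these $R$ yields
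\[
|\{\M_{\cS_0}f>4\}|\le\int_Gfh\le2A_\varphi\int\varphi(f).
\]
It remains to apply this to $\varphi(\cdot/4)$ and $4f/\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:orlicz}]
We have $\rho_k\le\varepsilon$ for $k\ge2$, and Theorem~\ref{T:orlicz} gives
\begin{equation}\label{E:beta}
\frac d{2\beta(1/\rho_d)}\le C_\varphi(\cS_0)\le\max_{1\le k\le d}\frac{8k}{\beta(1/(4\rho_k))}.
\end{equation}
If $\beta$ is bounded, then $C_\varphi(\cS_0)\gtrsim_\varphi d$. If it is not, choose for each $d$ an $\varepsilon$ with $\beta(\frac1{4\varepsilon})\ge d$, so that $C_\varphi(\cS_0)\lesssim_\varphi1$. This proves (1).

If $\varepsilon=1/d$, then $\rho_d=d^{-d}$. Placing these configurations disjointly, we see that the implication in (2) forces $\beta(d^d)\gtrsim_\varphi d$ for all $d\ge2$. By monotonicity, this gives the stated growth of $\varphi$.

Conversely, assume this growth and let $\mu=\varepsilon d$. If $k\ge\mu^2$ and $k$ exceeds a constant depending on $\varphi$, then $\rho_k\le\mu^{k-1}/(k-1)!\le k^{-k/4}$, and hence $\beta(1/(4\rho_k))\gtrsim_\varphi k$. So \eqref{E:beta} gives
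\[
C_\varphi(\cS_0)\lesssim_\varphi1+\mu^2/\beta(\tfrac1{4\varepsilon}).
\]
This is bounded when $\mu$ is bounded. It is also bounded for $\varepsilon_j=j/d_j$ if $d_j$ grows fast enough, and in that case $A_1(\cS)=\infty$.
\end{proof}

\section{Estimates without disjointness}\label{S3}

Each $R\in\cR_1$ is a dyadic rectangle or is made of two slabs cut from neighboring dyadic rectangles. If the average of $f$ over a slab is not much larger than its average over the dyadic rectangle, then the testing constants apply. Otherwise, the slab carries a definite amount of entropy. The main point is that slabs in different directions draw on different terms in the chain rule for entropy, even when they live at different scales.

For $a,b>0$ let $D(a,b)\coloneqq a\log(a/b)-a+b$. This function is nonnegative and jointly convex. Let $g\ge1$ be bounded, and let $g_j$ be its conditional expectation with respect to $\cD_j$. If $u'$ is a conditional expectation of $u$, then
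\begin{equation}\label{E:tele}
\int D(u,u')=\int u\log u-\int u'\log u'.
\end{equation}
By telescoping, Jensen's inequality, and $g_0\ge1$, we get
\begin{equation}\label{E:chain}
\sum_{j\ge1}\int D(g_j,g_{j-1})\le\int g\log g.
\end{equation}
The next lemma localizes the classical proof of the superadditivity of relative entropy.

\begin{lemma}\label{L:entropy}
Let $Q\in\cD_m$, $k\in\mathbb N$, and $E=\{x\in Q:x_k\in I\}$, where $I\subset\pi_k(Q)$ is an interval. Then
\[
|E|\,D(\av gE,\av gQ)\le\sum_{j>m,\ \kappa(j)=k}\int_QD(g_j,g_{j-1}).
\]
\end{lemma}

\begin{proof}
We work in $Q$. Let $j_1<j_2<\cdots$ be the indices in the sum. Let $\mathcal G_i$ be generated by the partition of $Q$ into $2^i$ equal slabs in the variable $x_k$, and put $u_i\coloneqq\EE[g|\mathcal G_i]$. Since $\mathcal G_i\subset\sigma(\cD_{j_i})$, we have $u_i=\EE[g_{j_i}|\mathcal G_i]$. Moreover, $\mathcal G_i$ is obtained from $\mathcal G_{i-1}\subset\sigma(\cD_{j_i-1})$ by adding one binary digit of $x_k$, and this digit is independent of $\sigma(\cD_{j_i-1})$. Hence $u_{i-1}=\EE[g_{j_i-1}|\mathcal G_i]$. By joint convexity,
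\[
\int_QD(u_i,u_{i-1})\le\int_QD(g_{j_i},g_{j_i-1}).
\]
The $u_i$ converge boundedly to $u\coloneqq\EE[g|x_k]$. By \eqref{E:tele}, the left-hand sides add up to $\int_QD(u,\av gQ)$. Restrict this integral to $E$ and apply Jensen's inequality, noting that $\av uE=\av gE$.
\end{proof}

Fix $\cS\subset\cR_1$ and $K\ge30$. Call a pair $(R,Q)\in\cS\times\cR_0$ \emph{exceptional} if $|R|=|Q|$, $|R\cap Q|>0$, and $\av f{R\cap Q}>K\av fQ$. Define
\[
\cN_Kf\coloneqq\sup_{(R,Q)\text{ exceptional}}\frac{\one_R}{|Q|}\int_{R\cap Q}f.
\]
The following estimates do not depend on $\cS$ at all.

\begin{lemma}\label{L:N}
For $\lambda>0$,
\begin{equation}\label{E:N}
|\{\cN_Kf>\lambda\}|\le\frac6{\log K}\int\frac f\lambda\log^+\frac{Kf}\lambda.
\end{equation}
Consequently, $\|\cN_Kf\|_{L^p}\le\big(K+\frac{6q^2}{\log K}\big)\|f\|_{L^p}$ and $\|\cN_{30}f\|_{L^{p,\infty}}\lesssim q\|f\|_{L^p}$.
\end{lemma}

\begin{proof}
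By homogeneity, take $\lambda=1$. Set $g\coloneqq\max\{1,Kf\}$. Consider an exceptional pair $(R,Q)$ such that $E\coloneqq R\cap Q$ satisfies $\int_Ef>|Q|$. Then $\int_Eg>K|Q|$ and
\[
\av gQ\le1+K\av fQ\le2\av fE\le\tfrac2K\av gE.
\]
Since $D(a,b)\ge a\log\frac a{eb}$ and $K\ge4e^2$, it follows that
\begin{equation}\label{E:cost}
|E|\,D(\av gE,\av gQ)\ge\tfrac12|Q|K\log K.
\end{equation}

The set $R$ is a translate of $Q$ in some coordinate $k$, and $E$ is a slab as in Lemma~\ref{L:entropy}. For each $k$, let $\mathcal Q_k$ consist of the maximal rectangles $Q$ arising from such pairs with direction $k$. They are pairwise disjoint. Each $R$ with direction $k$ lies in a member of $\mathcal Q_k$ whose $k$-th side has been tripled. By \eqref{E:cost}, Lemma~\ref{L:entropy}, and \eqref{E:chain},
\[
|\{\cN_Kf>1\}|\le3\sum_k\sum_{Q\in\mathcal Q_k}|Q|\le\frac6{K\log K}\sum_k\sum_{\kappa(j)=k}\int D(g_j,g_{j-1})\le\frac6{K\log K}\int g\log g.
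\]
This is \eqref{E:N}. Integration against $p\lambda^{p-1}\,d\lambda$ gives
\[
\|\cN_Kf\|_{L^p}^p\le\frac{6pK^{p-1}}{(p-1)^2\log K}\|f\|_{L^p}^p\le K^{p-1}\frac{6q^2}{\log K}\|f\|_{L^p}^p,
\]
and the $L^p$ bound follows from $a^{1/q}b^{1/p}\le a+b$. For the last assertion, insert $\log^+x\le qx^{p-1}$ into \eqref{E:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)--(3)]
The lower bounds follow from $\Theta_P\le\M_\cS\one_P$. Also $T_p\ge W_p\ge\frac12$, since at least half of each $R\in\cS$ lies in one dyadic rectangle of the same size.

For $j\in\mathbb Z$, let $\cP_j$ be the family of maximal $P\in\cR_0$ with $\av fP>2^j$. We claim that
\begin{equation}\label{E:point}
\M_\cS f\le2\cN_Kf+4KG,\qquad G\coloneqq\sup_j\sup_{P\in\cP_j}2^j\Theta_P.
\end{equation}
Given $R\in\cS$ with $\av fR>0$, choose $Q\in\cR_0$ with $|Q|=|R|$ and $\int_{R\cap Q}f\ge\frac12\int_Rf$. If $(R,Q)$ is exceptional, then $\av fR\le2\cN_Kf$ on $R$. If not, take $j$ with $2^j<\av fQ\le2^{j+1}$, and take $P\in\cP_j$ containing $Q$. Then on $R$ we have
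\[
\av fR\le2K\frac{|R\cap Q|}{|R|}\av fQ\le4K2^j\Theta_P,
\]
which proves \eqref{E:point}.

By Doob's inequality,
\[
\sum_j2^{jp}\sum_{P\in\cP_j}|P|=\sum_j2^{jp}|\{\M_{\cR_0}f>2^j\}|\le2\|\M_{\cR_0}f\|_{L^p}^p\le2q^p\|f\|_{L^p}^p.
\]
Both $X=L^p$ and $X=L^{p,\infty}$ satisfy
\begin{equation}\label{E:sup}
\big\|\sup_i|u_i|\big\|_X^p\le\sum_i\|u_i\|_X^p.
\end{equation}
Hence $\|G\|_{L^p}\le2qT_p\|f\|_{L^p}$ and $\|G\|_{L^{p,\infty}}\le2qW_p\|f\|_{L^p}$. Now (2) follows from \eqref{E:point} and Lemma~\ref{L:N} with $K=30$. In the same way,
\[
\|\M_\cS\|_{L^p\to L^p}\lesssim KqT_p+\frac{q^2}{\log K}.
\]
Put $u\coloneqq q/T_p$ and $K\coloneqq30\sqrt{1+u}$. Since $\log(1+u)\le u/\sqrt{1+u}$, both terms are $\lesssim q^2/\log(1+u)$. This gives (1).

Finally, $\Theta_P\le1$, so only $j\ge1$ contributes to $\{G>1\}$. The weak-type $(1,1)$ bound for $\M_{\cR_0}$ gives
\[
|\{G>1\}|\le W_1\sum_{j\ge1}2^j|\{\M_{\cR_0}f>2^j\}|\le2W_1\sum_{j\ge1}\int_{\{f>2^{j-1}\}}f\lesssim W_1\int f\log(e+f).
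\]
Combining this with \eqref{E:N} and \eqref{E:point} for $K=30$, and rescaling $f$, we obtain (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:all}]
Let $P\in\cR_0$. Suppose that $R\in\cS$ is translated in direction $k$, that $|R|\le|P|$, and that $R$ meets both $P$ and its complement. There are two possibilities. Either $|R\cap P|=\varepsilon|R|$ and $R\setminus P$ lies in the dyadic neighbor following $P$ in direction $k$, or $R\setminus P$ lies in the slab of measure $\varepsilon|P|$ preceding $P$ in that direction. Thus $T_p^p\le T_1\le1+2\varepsilon d$.

If $P$ is small enough, then $\Theta_P\ge\frac12$ on these $d$ disjoint slabs and on at least half of $P$. Hence $W_p\gtrsim(1+\varepsilon d)^{1/p}$ for all $p\ge1$. Both claims follow from Theorem~\ref{T:main} and from testing with $f=\one_P$, $\lambda=\frac13$.
\end{proof}

\section{Translations in several coordinates}\label{S4}

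The proof of Theorem~\ref{T:r} needs a maximal inequality and a covering lemma for corners. In this section $C_p$ denotes a constant that depends only on $p$ and may change from line to line.

For $\Lambda\subset\mathbb N$, let $\sE_m^\Lambda$ be the operator that averages in each variable $x_i$, $i\in\Lambda$, over dyadic intervals of length $\ell_i(m)$, and leaves the other variables untouched. By Doob's inequality, $M_0^\Lambda f\coloneqq\sup_m\sE_m^\Lambda|f|$ has norm at most $q$ on $L^p$.

The first lemma combines the bootstrap of Nagel, Stein, and Wainger \cite{NSW78} with a random coloring as in \cite{AYZ95}.

\begin{lemma}\label{L:cornermax}
For $p\in(1,\infty)$ and $r\in\mathbb N$ we have $\|\M_{\cC_r}\|_{L^p\to L^p}\le C_p^r$.
\end{lemma}

\begin{proof}
By interpolation with $L^\infty$, we may assume that $p<2$. For $k\in\Lambda$ and $n\ge0$, define $\sE_{m,k,n}^\Lambda$ like $\sE_m^\Lambda$, but with $\ell_k(m)$ replaced by $2^{-n}\ell_k(m)$. Put
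\[
M_k^\Lambda f\coloneqq\sup_{m,n}\sE_{m,k,n}^\Lambda|f|,\qquad M^\Lambda f\coloneqq\sup_{k\in\Lambda\cup\{0\}}M_k^\Lambda f.
\]
We first show that $\|M^\Lambda\|_{L^p\to L^p}\le C_p$, omitting $\Lambda$ from the notation. Each $M_k$ is dominated by a composition of two martingale maximal operators, so its norm is at most $q^2$. Let $M_*$ be the maximum of finitely many $M_k$, $k\in\Lambda$, and let $B<\infty$ be its norm.

Set $\Delta_j\coloneqq\sE_j-\sE_{j-1}$, $f_k\coloneqq\sum_{\kappa(j)=k}\Delta_jf$, and $G\coloneqq(\sum_k|f_k|^2)^{1/2}$. Burkholder's theorem \cite{Bu66} states that $\|\sum_j\pm\Delta_jf\|_{L^p}\le C_p\|f\|_{L^p}$ for every choice of signs. By Khintchine's inequality, $\|G\|_{L^p}\le C_p\|f\|_{L^p}$.

If $\kappa(j)\ne k$, then $\sE_{m,k,n}$ and $\sE_m$ both fix $\Delta_jf$ when $j\le m$, and both annihilate it when $j>m$. Hence $(\sE_{m,k,n}-\sE_m)f=(\sE_{m,k,n}-\sE_m)f_k$, and for $f\ge0$ we get
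\[
M_kf\le M_0f+2M_kf_k.
\]
Let $u_k\coloneqq|f_k|^{2/p}G^{1-2/p}$, with $u_k=0$ where $G=0$. Then $|f_k|=u_k^{p/2}G^{1-p/2}$ and $\sum_ku_k^p=G^p$. For each $k$ occurring in $M_*$, H\"older's inequality gives
\[
M_kf_k\le(M_ku_k)^{p/2}(M_kG)^{1-p/2}\le\Big(\sum_i(M_iu_i)^p\Big)^{1/2}(M_*G)^{1-p/2}.
\]
The right-hand side has $L^p$ norm at most $q^pB^{1-p/2}\|G\|_{L^p}$. Thus $B\le q+C_pB^{1-p/2}$, so $B\le C_p$. Monotone convergence gives the bound for $M^\Lambda$.

Now fix a finite family $\mathcal F\subset\cC_r$. Color the coordinates in $\bigcup_{P\in\mathcal F}J(P)$ independently and uniformly with $r$ colors, and give all other coordinates the first color. Let $\Lambda_1,\dots,\Lambda_r$ be the color classes. For each $P\in\mathcal F$, the elements of $J(P)$ receive distinct colors with probability at least $r!/r^r\ge e^{-r}$. On this event, $\av fP\one_P\le M^{\Lambda_1}\cdots M^{\Lambda_r}f$. Consequently,
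\[
\M_{\mathcal F}f\le e^r\,\EE\big[M^{\Lambda_1}\cdots M^{\Lambda_r}f\big],
\]
where the expectation is over the coloring. Minkowski's inequality completes the proof.
\end{proof}

Maximal corners need not be disjoint, so we need a substitute for the Calder\'on--Zygmund selection. The next lemma is in the spirit of Journ\'e's covering lemma \cite{Jo86}. Its proof uses a local form of the Hoeffding decomposition \cite{Ho48}.

\begin{lemma}\label{L:cover}
For each measurable $\Omega\subset\Tw$ there is a family $\cP\subset\cC_r$ with
\[
\sum_{P^*\in\cP}|P^*|\le(2^r+4r\,60^r)|\Omega|
\]
such that every $P\in\cC_r$ contained in $\Omega$ lies in some $P^*\in\cP$ with $J(P^*)\subset J(P)$.
\end{lemma}

\begin{proof}
For a corner $P=(Q,J,I)$, let $Q'$ be the projection of $Q$ onto the variables $x'=(x_k)_{k\notin J}$, so that $P=I\times Q'$. Define
\[
\psi_P(x)\coloneqq\frac{\one_{Q'}(x')}{|Q'|}\prod_{k\in J}\Big(\frac{\one_{I_k}(x_k)}{|I_k|}-\frac{\one_{\pi_k(Q)}(x_k)}{|\pi_k(Q)|}\Big).
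\]
Call $P\in\cC_r$ \emph{significant} if $|\int_\Omega\psi_P|\ge2^{-r}$. For $J_0\subset J$, let $P_{J_0}\coloneqq(Q,J_0,\prod_{k\in J_0}I_k)\supset P$. Expanding the product gives $\one_P/|P|=\sum_{J_0\subset J}\psi_{P_{J_0}}$. So if $P\subset\Omega$, then some $P_{J_0}$ is significant.

For fixed $(J,I)$, any two corners $I\times Q'$ are nested or disjoint. We select the maximal significant ones, each set once, and let $\cP$ be the union of these selections over all $(J,I)$. This family has the required covering property. The corners selected for $J=\emptyset$ have total measure at most $2^r|\Omega|$.

Let $J\ne\emptyset$. For a dyadic box $L=\prod_{k\in J}L_k$, let $w_L$ be the product of the $L^2$-normalized Haar functions of the intervals $L_k$. Let $m(L)$ be the largest $m$ such that $|L_k|\le\ell_k(m)$ for all $k\in J$, and define a function of $x'$ by
\[
g_L\coloneqq\sE_{m(L)}^{J^c}\Big(\int\one_\Omega w_L\,dx_J\Big).
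\]
We claim that, for each $s\ge1$,
\begin{equation}\label{E:bessel}
\sum_{\#J=s}\sum_L\|g_L\|_{L^2}^2\le|\Omega|.
\end{equation}
Since $\int_\Omega w_Lg_L=\|g_L\|_{L^2}^2=\|w_Lg_L\|_{L^2}^2$, by Bessel's inequality it suffices to check that the functions $w_Lg_L$ are orthogonal. This is clear for two boxes with the same $J$. Let $L,\tilde L$ correspond to distinct sets $J,\tilde J$ of size $s$, and assume that $m(L)\le m(\tilde L)$. Choose $k\in\tilde J\setminus J$. In the variable $x_k$, the function $w_Lg_L$ is constant on dyadic intervals of length $\ell_k(m(L))\ge\ell_k(m(\tilde L))\ge|\tilde L_k|$. In the same variable, $w_{\tilde L}g_{\tilde L}$ is a multiple of the Haar function of $\tilde L_k$. This proves \eqref{E:bessel}.

Write $I\prec L$ if $I_k\prec L_k$ for all $k\in J$. Let $P=(Q,J,I)$ with $Q\in\cD_m$. By telescoping, the product over $k \in J$ in $\psi_P$ equals $\sum\pm|L|^{-1/2}w_L$, summed over the boxes with $I_k\prec L_k\subset\pi_k(Q)$. All of them satisfy $m(L)\ge m$. Hence
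\[
\Big|\int_\Omega\psi_P\Big|\le\sum_{L\succ I}|L|^{-1/2}M_0^{J^c}g_L(x'),\qquad x'\in Q'.
\]
By the inequalities of Chebyshev and Doob, the corners selected for $(J,I)$ have total measure at most
\[
4^{r+1}\Big(\sum_{L\succ I}(|I|/|L|)^{1/2}\|g_L\|_{L^2}\Big)^2.
\]
An interval $L_k$ has only two subintervals $I_k\prec L_k$ of each dyadic length, and $\sum_{n\ge1}2^{-n/2}=1+\sqrt2$. Therefore
\[
\sum_{L:\,L\succ I}(|I|/|L|)^{1/2}\le3^r,\qquad\sum_{I:\,I\prec L}(|I|/|L|)^{1/2}\le5^r.
\]
By the Cauchy--Schwarz inequality, all corners selected for a given $J$ have total measure at most $4\cdot60^r\sum_L\|g_L\|_{L^2}^2$. We conclude by applying \eqref{E:bessel} for $s=1,\dots,r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:r}]
Let $T$ be the supremum in the statement, and assume that $\cS\ne\emptyset$. Each $R\in\cS$ is translated in a set $J_R$ of at most $r$ coordinates, so it meets at most $2^r$ dyadic rectangles of its own size. In particular, $T\ge2^{-r}$.

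For $P\in\cC_r$, let $\Psi_P$ be the maximal function of $\one_P$ with respect to $\{R\in\cS:J(P)\subset J_R\}$. We claim that
\begin{equation}\label{E:Psi}
\|\Psi_P\|_X\le C_p^rT|P|^{1/p}.
\end{equation}
If $\#J(P)<r$, this follows from the definition of $T$. If $\#J(P)=r$, only rectangles with $J_R=J(P)$ occur. Their maximal operator is dominated by $M_0^{J(P)^c}$ composed with $r$ one-dimensional Hardy--Littlewood operators, and \eqref{E:Psi} follows because $T\ge2^{-r}$.

Let $\cP_j$ be the family given by Lemma~\ref{L:cover} for $\Omega_j\coloneqq\{\M_{\cC_r}f>2^j\}$. Given $R\in\cS$ with $\av fR>0$, choose $Q\in\cR_0$ with $|Q|=|R|$ and $\int_{R\cap Q}f\ge2^{-r}\int_Rf$. Each side of $R\cap Q$ shares an endpoint with the corresponding side of $Q$. Rounding the side lengths up to powers of $2$, we get a corner $P\supset R\cap Q$ with $J(P)\subset J_R$ and $|P|\le2^r|R\cap Q|$.

Take $j$ with $2^j<\av fP\le2^{j+1}$. Then $P\subset\Omega_j$, so $P\subset P^*$ for some $P^*\in\cP_j$ with $J(P^*)\subset J_R$. On $R$ we obtain
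\[
\av fR\le4^r\frac{|R\cap Q|}{|R|}\av fP\le4^r2^{j+1}\Psi_{P^*}.
\]
Using \eqref{E:sup}, \eqref{E:Psi}, and Lemmas~\ref{L:cover} and~\ref{L:cornermax}, we conclude that
\[
\|\M_\cS f\|_X\le C_p^rT\Big(\sum_j2^{jp}|\Omega_j|\Big)^{1/p}\le C_p^rT\|\M_{\cC_r}f\|_{L^p}\le C_p^rT\|f\|_{L^p}.\qedhere
\]
\end{proof}

\section{Sharpness and counterexamples}\label{S5}

A \emph{tower} is a union of $(\varepsilon_i,d_i)$-configurations around dyadic rectangles $Q^1\supset\dots\supset Q^n$, not necessarily distinct, of the form $Q^i=U\times Y_i$. Here $U\subset\mathbb T^d$ is fixed and $d=\max_id_i$. For any parameters, the $Q^i$ can be taken from consecutive generations, because the steps $N^2+1,\dots,N^2+N$ only halve the side number $N+1$.

\begin{lemma}\label{L:tower}
For a tower, let $\tau_k\coloneqq\max\{\varepsilon_i:d_i\ge k\}$, $1\le k\le d$. Then $T_p^p\le2+\|\tau\|_{\ell^p}^p$ and $W_p^p\le2+\|\tau\|_{\ell^{p,\infty}}^p$.
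\end{lemma}

\begin{proof}
Let $U_k$ be the dyadic neighbor following $U$ in direction $k$. Write $P\in\cR_0$ as $P'\times P''$ with $P'\subset\mathbb T^d$, and assume that $\Theta_P\ne0$. Then $P'$ is a union of cells of the grid of $U$, and each rectangle contributing to $\Theta_P$ lies in some $(U\cup U_k)\times P''$.

If $U\subset P'$, then $\Theta_P\le\sum_k\tau_k\one_{U_k\times P''}$ outside $P$. Otherwise, a contributing rectangle has $U_k\subset P'$, so $\Theta_P$ vanishes outside $P\cup(U\times P'')$. Both bounds follow, since $\Theta_P\le1$ and $|U\times P''|\le|P|$.
\end{proof}

\begin{proof}[Proof of the sharpness in Theorem~\ref{T:main}]
We use towers with $n=\lceil q\rceil$ consecutive generations, so that $|Q^i|=2^{n-i}|Q^n|$. Put $\Sigma\coloneqq\sum_{i=0}^{n-1}2^{-i(p-1)}$. The terms with $i\le q-1$ are at least $\frac12$. Hence $\Sigma\ge q/4$ and $\Sigma^{1/p}\gtrsim q$.

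For $\cS$, take all $(\varepsilon_i,d_i)$ equal to one pair $(\varepsilon,d)$. If $a\le q/2$, choose $d=\lceil q\rceil$ and $\varepsilon=a/d$. If $a>q/2$, choose $d=\lceil a^p\rceil$ and $\varepsilon=\frac12$. In both cases $\varepsilon d^{1/p}\le a$, so $T_p(\cS)\lesssim a$. Let $M'$ be the maximal operator of the $(\varepsilon,d)$-configuration around $U$ in $\mathbb T^d$. Theorem~\ref{T:strong} applies to it with the same proof, and gives $\|M'\|_{L^p\to L^p}\gtrsim F_q(a)$. For $f(x,y)=u(x)\one_{Y_n}(y)$ and $y\in Y_i$, we have $\M_\cS f(x,y)\ge2^{i-n}M'u(x)$. Integrating over the sets $Y_i\setminus Y_{i+1}$, with $Y_{n+1}=\emptyset$, we get
\[
\|\M_\cS\|_{L^p\to L^p}\ge(\Sigma/2)^{1/p}\|M'\|_{L^p\to L^p}\gtrsim qF_q(a).
\]

For $\cS'$, take
\begin{equation}\label{E:param}
\varepsilon_i=2^{-i},\qquad d_i=\lfloor(2^ia)^p\rfloor.
\end{equation}
Then $\|\tau\|_{\ell^{p,\infty}}\le a$, so $W_p(\cS')\lesssim a$. With $d_0\coloneqq0$, we also have $d_i-d_{i-1}\ge\frac14(2^ia)^p$. The function $f=2^n\one_{Q^n}$ has average $1$ over every member of $\cS'$, and
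\[
|\sh(\cS')|\ge\frac12\sum_{i=1}^n(d_i-d_{i-1})|Q^i|\ge\frac18a^p\,\Sigma\,\|f\|_{L^p}^p.
\]
Thus $\|\M_{\cS'}\|_{L^p\to L^{p,\infty}}\gtrsim qa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
In each part we construct finite families $\cS_n$ for which the first estimate holds uniformly, while the constants in the second one tend to infinity. Each $\cS_n$ is built around one dyadic rectangle $Q$, which may be arbitrarily small. So the $\cS_n$ can be placed disjointly, and then $\cS=\cR_0\cup\bigcup_n\cS_n$ has the required properties.

(1) Let $\cS_n$ be the tower \eqref{E:param} with $a=1$ and $Q^1=\dots=Q^n=Q$. By Lemma~\ref{L:tower} and Theorem~\ref{T:main}, its weak-type norm is $\lesssim q$. On the other hand,
\[
\|\M_{\cS_n}\one_Q\|_{L^p}^p\ge\frac12\sum_{i=1}^n(d_i-d_{i-1})2^{-ip}|Q|\ge\frac n8|Q|.
\]

(2) Let $\gamma\coloneqq q-1$, let $\xi$ be binomial with parameters $n$ and $\frac12$, and put
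\[
Z\coloneqq\EE2^{\gamma\xi}=\Big(\frac{1+2^\gamma}2\Big)^n,\qquad\varepsilon\coloneqq\Big(\frac{\sqrt n}Z\Big)^{1/q}.
\]
We take $n$ so large that $\varepsilon\le\frac12$. Assign distinct coordinates $k_\nu>n$ to the vectors $\nu\in\{0,1\}^n$. Choose $Q\in\cD_m$ with $\ell_k(m)\le\frac12$ for all $k\le\max_\nu k_\nu$. Let $R_\nu$ be $Q$ translated by $\nu_i\ell_i(m)/2$ in each coordinate $i\le n$, and by $(1-\varepsilon)\ell_{k_\nu}(m)$ in the coordinate $k_\nu$. Set $\cS_n\coloneqq\{R_\nu:\nu\in\{0,1\}^n\}$.

Let $x$ be uniformly distributed in $R_\nu$. With probability $1-\varepsilon$ we have $x_{k_\nu}\notin\pi_{k_\nu}(Q)$, and then $h(x)=1$. Condition on the opposite event. The number of $i\le n$ for which $x_i$ lies in both possible intervals is distributed as $\xi$. The first $n$ coordinates of $x$ are then compatible with $2^\xi-1$ other rectangles, and these contain $x$ independently, each with probability $\varepsilon$. Hence $\cS_n$ is regular, with
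\[
H=1+\zeta B_{2^\xi-1},
\]
where $\zeta$ is as in Section~\ref{S2}. By \eqref{E:bias} and Jensen's inequality, $\EE H^\gamma\ge\varepsilon\,\EE(\varepsilon2^\xi)^\gamma=\sqrt n$. Lemma~\ref{L:regular} shows that the weak-type norm is at least $\frac12n^{1/(2q)}$.

Next we bound the tail of $H$. The numbers $2^{\gamma s}\PP(\xi=s)/Z$, $0\le s\le n$, form a binomial distribution with success probability $2^\gamma/(1+2^\gamma)$. So they are all $\lesssim_pn^{-1/2}$, and summing a geometric series gives
\[
\PP(2^\xi>y)\lesssim_pZn^{-1/2}y^{-\gamma}=\varepsilon^{-q}y^{-\gamma},\qquad y>0.
\]
If $\varepsilon j\le y/4$, then $\PP(1+B_j>y)\le e^{1-y}\EE e^{B_j}\le e^{1-y/2}$. Therefore, for all $y>0$,
\[
\PP(H>y)\le\varepsilon\,\PP\Big(2^\xi>\frac y{4\varepsilon}\Big)+e^{1-y/2}\le c\,y^{-\gamma},
\]
where $c$ depends only on $p$.

Let $E$ be measurable and $R\in\cS_n$, with $\alpha\coloneqq|R\cap E|/|R|>0$. Put $y\coloneqq(2c/\alpha)^{p-1}$. Then $\PP(H>y)\le\alpha/2$, so $h\le y$ on at least half of $R\cap E$. It follows that
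\[
\int_{R\cap E}\frac1h\ge\frac{\alpha|R|}{2y}\gtrsim_p\alpha^p|R|.
\]
Summing over $R$ gives $\|\M_{\cS_n}\one_E\|_{L^p}^p\lesssim_p|E|$, uniformly in $n$.
\end{proof}

\section{Comments and questions}\label{S6}

For $p\in(1,\infty)$, three regimes have emerged. For disjoint configurations, restricted weak-type, weak-type, and strong-type coincide. For subfamilies of a fixed $\cR_r$, $r\geq1$, the first two coincide and the third is strictly stronger. For arbitrary subfamilies of $\cR$, all three are different.

The families in the proof of Theorem~\ref{T:counter}(2) lie in $\cR_{n+1}$. Hence the best constant in Theorem~\ref{T:r} is $\gtrsim_pr^{1/(2q)}$, while our upper bound is exponential.

\begin{question}
How fast does the best constant in Theorem~\ref{T:r} grow with $r$?
\end{question}

At $p=1$ our results for overlapping families are less complete. The bound in Theorem~\ref{T:main}(3) is attained by the families of Corollary~\ref{C:all}, but the condition $W_1(\cS)<\infty$ is not necessary. Indeed, $W_1(\cS)\ge A_1(\cS)/2$ for disjoint configurations, and Corollary~\ref{C:orlicz}(2) applies to $\varphi(x)=x\log(e+x)$. For $r\ge2$ we have proved no endpoint estimate.

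\begin{question}
Let $\cS\subset\cR_r$ satisfy $\|\M_\cS\one_P\|_{L^{1,\infty}}\le C|P|$ for all $P\in\cC_{r-1}$. Must $\M_\cS$ be of weak-type $L(\log L)^r$?
\end{question}

\end{document}
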